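\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\overline{\mathbb Q}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbf M}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

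\title[Linear disjointness along independent orbits]{Linear disjointness and values of Mahler functions along independent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski and Faverjon proved that the algebras of values of Mahler functions attached to pairwise inequivalent pairs $(q,\alpha)$ are linearly disjoint. We extend this theorem from the maps $z\mapsto z^q$ to all polynomial maps near infinity, to admissible monomial maps in any number of variables, and to monomial maps twisted by units. The orbits are only required to be independent two at a time. For polynomials, and for monomial maps with primitive matrices, we obtain necessary and sufficient conditions. We also show that the criterion obtained for primitive matrices is false in general. As an application, Cahen's constant is transcendental over the algebra generated by all values of Mahler $M$-functions at algebraic points.
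\end{abstract}

\maketitle

\section{Introduction}

As a rule, the independence of a family cannot be tested two members at a time. Two indeterminates and their sum are pairwise algebraically independent, and yet the three of them are not. The settings in which such a test is valid are those in which one can hope to describe all relations. Algebraic dynamics provides an example. By a theorem of Medvedev and Scanlon \cite{MS}, the subvarieties invariant under a product of nonlinear polynomials, none conjugate to a power map or, up to sign, to a Chebyshev map, are determined by relations involving at most two coordinates.

Adamczewski and Faverjon \cite{AF} recently found such a setting in transcendental number theory. Let $\Q\subset\C$ be the field of algebraic numbers. For $q\geq2$ and $\alpha\in\Q$ with $0<|\alpha|<1$, let $\M_{q,\alpha}$ be the $\Q$-algebra of values at $\alpha$ of the $M_q$-functions, that is, of the solutions in $\Q[[z]]$ of linear difference equations over $\Q(z)$ for the map $z\mapsto z^q$. Write $(q,\alpha)\sim(r,\beta)$ when $q,r$ are multiplicatively dependent and so are $\alpha,\beta$. Their main theorem says that equivalent pairs give the same algebra, and that pairwise inequivalent pairs give linearly disjoint algebras.

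Mahler's method applies to many maps other than $z\mapsto z^q$. Mahler himself worked with monomial maps in several variables, and Becker \cite{Be} and T\"opfer \cite{To} considered polynomials near infinity. In this paper we prove that the pairwise test remains valid for all these maps, taken simultaneously.

Recall that subalgebras $\E_i$ of a field containing $\Q$ are \emph{linearly disjoint} over $\Q$ if the multiplication map is injective on $\bigotimes_i\E_i$. They are \emph{free} if the union of algebraically independent subsets, one from each $\E_i$, is always algebraically independent. Both notions make sense over any base field. Over $\Q$ they are equivalent \cite[Chap.~VIII, Thm.~4.12]{La}.

\subsection{Linear disjointness along independent orbits}

Let $z=(z_1,\dots,z_n)$. For $\mu\in\Z^n$, regarded as a row vector, set $z^\mu=z_1^{\mu_1}\cdots z_n^{\mu_n}$. An $n\times n$ integer matrix $T$ defines a monomial map by $(Tz)^\mu=z^{\mu T}$. We call \emph{quasi-monomial} a rational map
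\[
\phi(z)=u(z)\cdot Tz ,
\]
where the product is taken coordinatewise, the coordinates of $u$ belong to $\Q(z)$ and are defined and nonzero at the origin, the entries of $T$ are nonnegative, and no eigenvalue of $T$ is zero or a root of unity. Let $\rho=\rho(\phi)>1$ be the spectral radius of $T$.

Let $\alpha$ be a point whose iterates $\alpha_k=\phi^k(\alpha)$, $k\geq0$, are all defined and lie in $(\Q^\star)^n$. Let $h$ denote the logarithmic Weil height. The pair $(\phi,\alpha)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item We have $h(\alpha_k)=O(\rho^k)$, and $\log\|\alpha_k\|\leq-c\rho^k$ for some $c>0$ and all large $k$.
\item The orbit $(\alpha_k)_{k\geq0}$ is Zariski dense.
\end{enumerate}
There are two main families of examples.
\begin{enumerate}
\item[(P)] \emph{Polynomial pairs.} Here $\phi(z)=1/p(1/z)$ and $\alpha=1/a$, where $p\in\Q[x]$ is any polynomial of degree $\rho\geq2$, and the orbit of $a\in\Q$ under $p$ avoids $0$ and tends to infinity. These are exactly the admissible pairs with $n=1$. The choice $p=x^q$ gives $\phi(z)=z^q$.
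\item[(M)] \emph{Monomial pairs.} These are the admissible pairs with $u=1$. They include all pairs that are admissible in the sense of \cite{AF26}.
\end{enumerate}
There are others, such as the pairs coming from the recurrence $x_{k+2}=x_{k+1}x_k+1$ (Remark~\ref{rem:rec}).

A \emph{Mahler vector} for $(\phi,\alpha)$ is a column vector $F$ of convergent power series, with coefficients in a number field, such that
\begin{equation}\label{eq:sys}
F(z)=A(z)F(\phi(z)),
\end{equation}
where $A$ is a square matrix over $\Q(z)$ that is defined at $\alpha_k$ for all large $k$. The last condition is automatic for (P). It is also automatic for (M), since a dense monomial orbit meets each hypersurface finitely often, by Laurent's theorem \cite{Lau} and the Skolem--Mahler--Lech theorem.

The $\Q$-span of the coordinates of $F(\alpha_k)$ increases with $k$ for large $k$, so it is eventually equal to a fixed space $\langle F\rangle\subset\C$. We set
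\[
\M_{\phi,\alpha}:=\bigcup_F\,\langle F\rangle .
\]
This is a $\Q$-algebra. It contains the value at $\alpha$ of each coordinate of $F$ that is well defined there, whether or not $\alpha$ is regular for \eqref{eq:sys}. For $\phi(z)=z^q$ it equals $\M_{q,\alpha}$ (Lemma~\ref{lem:basic}).

Two admissible pairs $(\phi,\alpha)$ and $(\psi,\beta)$ are \emph{dependent} if there are integers $a,b\geq1$ and a nonzero polynomial $P$ such that
\[
\rho(\phi)^a=\rho(\psi)^b\qquad\text{and}\qquad P(\alpha_{ak},\beta_{bk})=0\quad\text{for all }k\geq0 .
\]
Otherwise they are \emph{independent}. Pairs with multiplicatively independent spectral radii are thus always independent. For the maps $z\mapsto z^q$, dependence is the relation $\sim$. Here is our main result.

\begin{thm}\label{thm:main}
Let $(\phi_i,\alpha_i)$, $i\in I$, be pairwise independent admissible pairs, in any numbers of variables. Then the algebras $\M_{\phi_i,\alpha_i}$, $i\in I$, are linearly disjoint over $\Q$.
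\end{thm}

For polynomial pairs, the results we know of, such as those of \cite{Be,To}, concern one map and one orbit. Several polynomial orbits occur in the work of Nguyen \cite{Ng} and Xie \cite{Xie}, which deals with the different problem of multiplicative relations between values of B\"ottcher coordinates.

For monomial pairs, the purity theorems of \cite{AF26} apply at regular points, and require either pairwise multiplicatively independent spectral radii, or equal spectral radii and a \emph{joint} independence of the orbits. The passage from joint to pairwise independence was known in one variable \cite{AF}. Theorem~\ref{thm:main} applies, for instance, to $T=2{\rm I}_2$ at the three points $(\frac12,\frac13)$, $(\frac15,\frac17)$ and $(\frac1{10},\frac1{21})$.

Call an admissible pair \emph{simple} if it is a polynomial pair, or a monomial pair such that every power of $T$ has an irreducible characteristic polynomial over $\mathbb Q$. For such pairs the hypothesis of Theorem~\ref{thm:main} is necessary, in a strong sense.

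\begin{thm}\label{thm:simple}
Two simple pairs $(\phi,\alpha)$ and $(\psi,\beta)$ are dependent if and only if $\M_{\phi,\alpha}=\M_{\psi,\beta}$. These algebras are different from $\Q$.
\end{thm}

Dependence is therefore an equivalence relation on simple pairs, and the two theorems give the following decomposition.

\begin{coro}
The algebra generated by the $\M_{\phi,\alpha}$, for all simple pairs $(\phi,\alpha)$, is the tensor product over $\Q$ of the algebras attached to a set of representatives of the dependence classes.
\end{coro}

\begin{rem}
For the maps $z\mapsto z^q$, we recover \cite[Thm.~1.1]{AF} over $\Q$. Linear disjointness is stated there over any subfield $\mathbb K\subset\Q$. This follows from the case of $\Q$, because the algebras involved are regular over $\mathbb K$ \cite[Lem.~3.4]{AF}. For general polynomials the base field cannot be made smaller. Indeed, $\sqrt{1-4z^2}\in\mathbb Q[[z]]$ satisfies an equation of the form \eqref{eq:sys} both for $p=x^2-2$ and for $p=x^3-3x$, and its value at $1/3$ is irrational.
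\end{rem}

For monomial pairs there is an obvious obstruction to linear disjointness. Say that $(T,\alpha)$ and $(T',\beta)$ \emph{share a monomial} if $\alpha_{ak}^\mu=\beta_{bk}^\nu$ for all $k\geq0$, for some $a,b\geq1$ and some nonzero vectors $\mu,\nu$ of nonnegative integers. Both algebras then contain $\sum_k\alpha_{ak}^\mu$. It is natural to ask whether this is the only obstruction.

\begin{thm}\label{thm:prim}
\begin{enumerate}[label=\rm(\alph*)]
\item For a family of monomial pairs $(T_i,\alpha_i)$ with primitive matrices, the following are equivalent: the algebras $\M_{T_i,\alpha_i}$ are linearly disjoint over $\Q$; any two of them intersect in $\Q$; no two of the pairs share a monomial.
\item Let $T=16\,{\rm I}_2$, $\alpha=(\frac12,\frac34)$ and $\beta=(\frac13,\frac29)$. The pairs $(T,\alpha)$ and $(T,\beta)$ share no monomial, but $\M_{T,\alpha}$ and $\M_{T,\beta}$ are not linearly disjoint over $\Q$.
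\end{enumerate}
\end{thm}

The method also gives a Liouville-type inequality, with no independence assumption. For a single algebra $\M_{q,\alpha}$, such an inequality is proved in \cite{AFL}, with an explicit dependence on $d$ that we do not obtain.

\begin{thm}\label{thm:liouville}
Let $\xi_1,\dots,\xi_s$ belong to the algebra generated by all the $\M_{\phi,\alpha}$, and let $d\geq1$. There exists $C>0$ such that, for every $H\geq2$ and every $P\in\Z[X_1,\dots,X_s]$ of degree at most $d$ and height at most $H$, either $P(\xi_1,\dots,\xi_s)=0$ or $|P(\xi_1,\dots,\xi_s)|\geq H^{-C}$. In particular, this algebra contains no $U$-number.
\end{thm}

Two questions are left open. We have no necessary and sufficient condition for arbitrary imprimitive matrices. Nor do we treat rational maps in one variable whose degree exceeds their order at the origin, for which (A1) fails.

\subsection{Application to reciprocal sums}

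For $(p,a)$ as in (P) and $\lambda\in\Q^\star$, set
\[
\mathfrak s(p,a,\lambda):=\sum_{k\geq0}\frac{\lambda^k}{p^k(a)},
\]
where $p^k$ is the $k$th iterate of $p$. For $p=x^q$ and $\lambda=1$, these are the values of the Fredholm series studied in \cite{AF}. We call $(p,\lambda)$ \emph{exceptional} if $p(x)=b+\lambda x(x-b)/b$ for some $b\neq0$. In that case the series telescopes, and its sum is $1/(a-b)$. Let $\M$ be the algebra generated by all the $\M_{q,\alpha}$. Recall that a polynomial is \emph{postcritically finite} if all its critical points have finite orbits.

\begin{thm}\label{thm:sums}
Let $(p_i,a_i)$, $i\in I$, define pairwise independent polynomial pairs. The numbers $\mathfrak s(p_i,a_i,\lambda)$, where $i\in I$, $\lambda\in\Q^\star$ and $(p_i,\lambda)$ is not exceptional, are algebraically independent over $\Q$. If no $p_i$ is postcritically finite, they are algebraically independent over $\M$.
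\end{thm}

\begin{rem}
Take $p=x^2+x$, which is not postcritically finite, and $a=1$. For $\lambda=-1$ we get Cahen's constant $1-\frac12+\frac16-\frac1{42}+\cdots$, whose transcendence is due to Davison and Shallit \cite{DS}. For $\lambda=1$ we get the Kellogg--Curtiss constant. These two numbers are thus algebraically independent over $\M$, which contains all automatic real numbers in all integer bases. Likewise, the numbers $\mathfrak s(x^d+1,1,1)$, where $d\geq2$ is not a perfect power, are algebraically independent over $\M$.
\end{rem}

\section{Background in Mahler's method}

The lifting and purity theorems of \cite{AF26}, on which \cite{AF} relies, are not available for quasi-monomial maps. This section provides what we use in their place. For a field $K\subset\C$, we write $K\{z\}$ for the ring of convergent power series with coefficients in $K$. Weierstrass division preserves the field of coefficients, so $K\{z\}$ is a Noetherian local domain with completion $K[[z]]$.

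\subsection{The algebras of values}

If an orbit is Zariski dense, so is each subsequence indexed by an arithmetic progression. Indeed, finitely many forward images of this subsequence cover all but finitely many points of the orbit. Thus $(\phi^s,\alpha_l)$ is admissible whenever $(\phi,\alpha)$ is, and such replacements do not affect dependence.

\begin{lem}\label{lem:basic}
Let $(\phi,\alpha)$ be admissible.
\begin{enumerate}[label=\rm(\roman*)]
\item The set $\M_{\phi,\alpha}$ is a $\Q$-algebra, and each of its finite subsets lies in some $\langle F\rangle$.
\item We have $\M_{\phi,\alpha}\subset\M_{\phi^s,\alpha_l}$, with equality for polynomial and monomial pairs.
\item If $\xi\in\langle F\rangle$, then $\xi=c_kF(\alpha_k)$ for all large $k$, where the row vectors $c_k$ are defined over a fixed number field and $h(c_k)=O(\rho^k)$.
\item Continue $F$ meromorphically to a neighborhood of $\alpha$ by iterating \eqref{eq:sys}. If a coordinate $f$ of $F$ is holomorphic at $\alpha$, then $f(\alpha)\in\M_{\phi,\alpha}$.
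\end{enumerate}
In particular, $\M_{\phi,\alpha}=\M_{q,\alpha}$ when $\phi(z)=z^q$.
\end{lem}

\begin{proof}
Direct sums and tensor products of Mahler vectors are Mahler vectors, which gives (i). The inclusion in (ii) follows by iterating \eqref{eq:sys}. Conversely, if $F$ satisfies a system for $\phi^s$, then $(F,F\circ\phi,\dots,F\circ\phi^{s-1})$ satisfies one for $\phi$. For (iii), take $c_{k+1}=c_kA(\alpha_k)$, so that $h(c_{k+1})\leq h(c_k)+O(\rho^k)$.

For (iv), fix a large $k$. Near $\alpha$ we have $af=\sum_ja_jF_j\circ\phi^k$, with polynomials $a\neq0$ and $a_j$. Restrict this identity to a line through $\alpha$, defined over $\Q$, on which $a$ is not identically zero. Comparing Taylor coefficients shows that $f(\alpha)$ is a $\Q$-linear combination of values at $\alpha_k$ of partial derivatives of the $F_j$. By the chain rule, the derivatives up to a given order form a Mahler vector, whose matrix is defined at every $\alpha_j$ at which $A$ is defined. This proves (iv).

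Finally, $M_q$-functions are coordinates of Mahler vectors for $z\mapsto z^q$ (see \cite{Ni}), and $f(\alpha_k)$ is the value at $\alpha$ of $f(z^{q^k})$.
\end{proof}

The next lemma is a form of B\"ottcher's theorem; compare \cite{Fa} in dimension two. For a monomial map we always take $B(z)=z$.

\begin{lem}\label{lem:bottcher}
Let $\phi$ be quasi-monomial. The row sums of $T^k$ tend to infinity. There are a number field $K$ and a vector $e$ of units of $K\{z\}$ such that $B(z)=z\cdot e(z)$ satisfies $B(\phi(z))=TB(z)$.
\end{lem}

\begin{proof}
The row sums of $T^k$ do not decrease with $k$. If one of them were always $1$, the corresponding row would take the same value twice, which the condition on the eigenvalues forbids. So some power of $T$ has all row sums at least $2$. It follows that the row sums of $T^k$ tend to infinity, and that $\phi^k$ tends to $0$ doubly exponentially on a small polydisc.

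As $T-{\rm I}$ is nonsingular, there is $c\in(\Q^\star)^n$ with $u(0)\cdot c=Tc$. The series
\[
\eta=\sum_{k\geq0}T^{-k-1}\bigl(\log(u/u(0))\circ\phi^k\bigr),
\]
in which the matrices act linearly, converges both formally and uniformly near $0$. Then $e=c\cdot\exp\eta$ has the required property.
\end{proof}

\subsection{The transcendence argument}\label{sec:trans}

Let $K\subset\C$ be a number field. Consider real numbers $\tau_m\to\infty$ and points $a_m\in(K^\star)^N$ such that, for some $c>0$ and all large $m$,
\begin{equation}\label{eq:rapid}
h(a_m)=O(\tau_m),\qquad\log\|a_m\|\leq-c\tau_m .
\end{equation}
Let $\U$ be a nonprincipal ultrafilter on $\N$, and let $\Omega=\C^\N/\U$ be the corresponding field. Let $\ba\in\Omega^N$ be the class of $(a_m)$. We consider two subrings of $\Omega$:
\begin{itemize}
\item the field $\K$ of classes of sequences $(y_m)$ in $K$ with $h(y_m)=O(\tau_m)$;
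\item the local ring $\OO=\{G(\ba):G\in K\{z\}\}$.
\end{itemize}
For $y\in\Omega$, set $v(y)=\lim_\U(-\log|y_m|)/\tau_m\in[-\infty,+\infty]$. Then $v(x+y)\geq\min(v(x),v(y))$, the function $v$ is nonnegative on $\OO$, and it is a real valuation on $\K$.

\begin{prop}\label{prop:trans}
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\dim\OO=\trdeg_KK(\ba)$.
\item The fields $\K$ and ${\rm Frac}\,\OO$ are free over $K(\ba)$.
\item Every nonzero element $y$ of the ring $\OO[\K]$ satisfies $v(y)<+\infty$.
\end{enumerate}
\end{prop}

This is an algebraicity criterion of the same kind as those of Corvaja and Zannier \cite{CZ} and Xie \cite[Thm.~1.3]{Xie}, and it is proved by an auxiliary polynomial. The idea of treating the entries of the iterated matrices as additional variables, which is the role of $\K$, comes from \cite{AF26,AF23}.

\begin{proof}
Let $y_1,\dots,y_s\in\K$. After multiplying them by a power of the first coordinate of $\ba$, we may assume that $v(y_j)>0$. Set $\A=\OO[y_1,\dots,y_s]$, a Noetherian domain, and let $\mm$ be the ideal generated by the $y_j$ and the coordinates of $\ba$. There is $\varepsilon>0$ such that $v\geq\varepsilon M$ on $\mm^M$ for every $M$, and $\A=K\oplus\mm$. The elements of $\A$ with $v=+\infty$ form an ideal $\qq\subset\mm$. With $t=\trdeg_KK(\ba,y)$, we claim that
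\begin{equation}\label{eq:dim}
t\leq\dim(\A/\qq)_\mm\leq\dim\A_\mm\leq t .
\end{equation}

Let $\mathcal P_D\subset\A$ be the $K$-span of the monomials of degree at most $D$ in $\ba$ and $y$. Its dimension has order of magnitude $D^t$. Since $\mathcal P_D$ maps onto $\A/\mm^D$, the last inequality follows from the Hilbert--Samuel theorem.

Suppose that $\delta=\dim(\A/\qq)_\mm<t$. By Liouville's inequality, there is $c_1$, independent of $D$, such that $v\leq c_1D$ on $\mathcal P_D\setminus\{0\}$. The heights of the coefficients play no role here, because $\tau_m\to\infty$. Fix an integer $\lambda>c_1/\varepsilon$. The dimension of $\A/(\qq+\mm^{\lambda D})$ over $K$ is $O(D^\delta)$. For large $D$, some nonzero element of $\mathcal P_D$ therefore lies in $\qq+\mm^{\lambda D}$. Its valuation is at least $\varepsilon\lambda D>c_1D$, a contradiction. This proves \eqref{eq:dim}.

The case $s=0$ is (i). If the $y_j$ are algebraically independent over $K(\ba)$, then $\dim\A_\mm=\dim\OO+s$. So $\A$ is not a proper quotient of the domain $\OO[Y_1,\dots,Y_s]$, which gives (ii). Finally, \eqref{eq:dim} forces $\qq=0$ since $\A$ is a domain, which gives (iii).
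\end{proof}

\begin{coro}\label{cor:dense}
If $(a_m)$ is Zariski dense, then $\U$ can be chosen so that $G\mapsto G(\ba)$ is injective on $K\{z\}$. In particular, no nonzero $G\in K\{z\}$ vanishes at $a_m$ for all large $m$.
\end{coro}

\begin{proof}
Choose $\U$ containing the sets $\{m:P(a_m)\neq0\}$ for all nonzero polynomials $P$. Then $\dim\OO=N=\dim K\{z\}$.
\end{proof}

\begin{coro}\label{cor:sums}
Let $(\phi,\alpha)$ be admissible, $\mu\in\N^n\setminus\{0\}$, and $\lambda_1,\dots,\lambda_s\in\Q^\star$. Set $f_j=\sum_k\lambda_j^k\phi^k(z)^\mu$ and $\xi_j=\sum_k\lambda_j^k\alpha_k^\mu$. Then $\xi_j\in\M_{\phi,\alpha}$. If the $f_j$ are algebraically independent over $\Q(z)$, then the $\xi_j$ are algebraically independent over $\Q$. For a monomial pair, $\sum_k\alpha_k^\mu$ is always transcendental.
\end{coro}

\begin{proof}
The vector $(1,f_j)$ is a Mahler vector, and
\[
f_j(\alpha_m)=\lambda_j^{-m}\Bigl(\xi_j-\sum_{k<m}\lambda_j^k\alpha_k^\mu\Bigr)
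\]
for large $m$. Take $a_m=\alpha_m$, $\tau_m=\rho^m$, and $\U$ as in Corollary~\ref{cor:dense}. By Proposition~\ref{prop:trans}(ii), the $f_j(\ba)$ are algebraically independent over $\K$. They lie in $\K(\xi_1,\dots,\xi_s)$, so the $\xi_j$ are algebraically independent. In the monomial case, $\sum_kz^{\mu T^k}$ is transcendental, because its restriction to the diagonal has a natural boundary by Fabry's gap theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Otherwise there are polynomials $P_m$ of degree at most $d$ and height at most $H_m$ with $0<|P_m(\xi_1,\dots,\xi_s)|<H_m^{-m}$, and necessarily $H_m\to\infty$. The $\xi_j$ involve finitely many pairs $(\phi_i,\alpha_i)$. Set $\tau_m=\log H_m$ and $a_m=(\alpha_{i,k_i(m)})_i$, where $k_i(m)=\lfloor\log\tau_m/\log\rho(\phi_i)\rfloor$. Then \eqref{eq:rapid} holds. If $K$ is large enough, the $\xi_j$ belong to $\OO[\K]$ by Lemma~\ref{lem:basic}(iii). The class of the sequence $P_m(\xi_1,\dots,\xi_s)$ then contradicts Proposition~\ref{prop:trans}(iii).
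\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The proof has three steps. We first follow all the orbits at the same speed, and show that their analytic relations become binomial in B\"ottcher coordinates. The functions attached to the different orbits then become formal series supported in cones, and we prove that such series are independent. Finally, Proposition~\ref{prop:trans} transfers this independence to the values.

\subsection{Relations between the orbits}

The values of B\"ottcher coordinates are in general transcendental, so the vanishing theorems of \cite{CZ,AF26} do not apply to them. We use the following geometric statement instead. Write $w=(w_1,\dots,w_N)$.

\begin{lem}\label{lem:rigid}
Let $S$ be an $N\times N$ matrix with entries in $\N$, no eigenvalue of which is zero or a root of unity. Let $\pp$ be a prime ideal of $\C\{w\}$ that contains no $w_j$ and is stable under $G(w)\mapsto G(Sw)$. Let $\Gamma$ be the group of those $\mu\in\Z^N$ for which $w^\mu$ equals a constant $\chi(\mu)\in\C^\star$ in the fraction field of $\C\{w\}/\pp$.

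Then $\Gamma$ is saturated, $\Gamma S\subset\Gamma$, $\chi(\mu S)=\chi(\mu)$, and $\chi$ has finite order. Moreover, every $G=\sum c_\mu w^\mu\in\pp$ satisfies
\begin{equation}\label{eq:binom}
\sum_{\mu\in\gamma+\Gamma}c_\mu\chi(\mu-\gamma)=0\qquad\text{for all }\gamma\in\Z^N,
\end{equation}
and these sums are finite.
\end{lem}

\begin{proof}
The group $\Gamma$ is saturated because $\C$ is algebraically closed. Write $\mu\in\Gamma$ as $\mu^+-\mu^-$ with $\mu^\pm\in\N^N$. Composing $w^{\mu^+}-\chi(\mu)w^{\mu^-}\in\pp$ with $S$ gives $\mu S\in\Gamma$ and $\chi(\mu S)=\chi(\mu)$. So $\chi$ is trivial on $\Gamma(S-{\rm I})$, which has finite index in $\Gamma$.

\emph{Choice of an arc.} Blow up the origin in the irreducible germ defined by $\pp$, and normalize. Near a general point of the exceptional divisor there are local coordinates $(t,s_1,\dots,s_e)$ in which $w_j=t^{n_j}\epsilon_j(t,s)$, with $n_j\geq1$ and $\epsilon_j(0)\neq0$. The map $\C\{w\}/\pp\to\C\{t,s\}$ is injective. Restrict to a line $s=ct$, with $c\in\C^e$ outside a suitable countable union of hypersurfaces. We obtain nonzero series $x_1,\dots,x_N\in t\C[[t]]$ such that every element of $\pp$ vanishes at $x=(x_1,\dots,x_N)$, and such that $x^\mu$ is constant only for $\mu\in\Gamma$.

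The order of $x^\mu$ depends only on the class of $\mu$ modulo $\Gamma$. Hence each class meets $\N^N$ in a finite set.

\emph{A Wronskian argument.} Suppose that $G\in\pp$ violates \eqref{eq:binom}. Grouping its terms by classes gives a nonzero formal series $\widetilde G=\sum\tilde c_\mu w^\mu$, whose exponents are pairwise incongruent modulo $\Gamma$, such that $\widetilde G(S^kx)=G(S^kx)=0$ for all $k$. Let $E$ be the set of exponents of $\widetilde G$ that are minimal for the product order. It is finite by Dickson's lemma.

Fix $k$, set $y_\mu=x^{\mu S^k}$, and let $\mu_0\in E$ minimize $\ord y_\mu$. Then $y=\sum_{\mu\in E}\tilde c_\mu y_\mu$ satisfies
\[
\ord y\geq\ord y_{\mu_0}+m_k,\qquad m_k:=\min_j\ord(S^kx)_j ,
\]
and $m_k\to\infty$ by Lemma~\ref{lem:bottcher}. With $\theta=t\,d/dt$, consider
\[
\Delta_k=\det\bigl(\theta^iy_\mu/y_\mu\bigr)_{0\leq i<|E|,\ \mu\in E}.
\]
The entries lie in $\C[[t]]$. Replacing the column of index $\mu_0$ by $(\theta^iy/y_{\mu_0})_i$ multiplies the determinant by $\tilde c_{\mu_0}$. Hence $\ord\Delta_k\geq m_k$.

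On the other hand, $\theta y_\mu/y_\mu$ is a linear combination over $\C$ of the series $\theta x_j/x_j$. So $\Delta_k$ is a polynomial of bounded degree in finitely many fixed series. All the $\Delta_k$ thus lie in one finite-dimensional subspace of $\C[[t]]$, and the nonzero elements of such a space have bounded order. It follows that $\Delta_k=0$ for large $k$. The $y_\mu$, $\mu\in E$, are then linearly dependent over $\C$.

\emph{Conclusion.} We use the following theorem of Evertse and Zannier \cite{EZ}. Let $\mathcal G$ be a multiplicative subgroup of a field containing $\C$, generated by $\C^\star$ and finitely many elements. Then the solutions in $\mathcal G^p$ of $X_1+\dots+X_p=1$ with no vanishing subsum lie in finitely many cosets of $(\C^\star)^p$.

Apply it to minimal linear relations among the $y_\mu$, each divided by one of its terms. We find $\mu\neq\nu$ in $E$ and $k<k'$ such that $x^{(\mu-\nu)(S^{k'}-S^k)}$ is constant, that is, $(\mu-\nu)(S^{k'}-S^k)\in\Gamma$. The matrix $S^{k'}-S^k$ is nonsingular and preserves the saturated group $\Gamma$. Hence $\mu-\nu\in\Gamma$, a contradiction.
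\end{proof}

Now consider pairs $(\phi_i,\alpha_i)$, $1\leq i\leq r$, satisfying (A1). Denote by $n_i$, $T_i$, $\rho_i$ and $B_i$ the corresponding dimensions, matrices, spectral radii and B\"ottcher maps. We assume that
\begin{equation}\label{eq:norm}
\text{any two of the $\rho_i$ are equal or multiplicatively independent.}
\end{equation}
This can be achieved by passing to iterates. Set $N=\sum n_i$ and $B=B_1\times\dots\times B_r$. A \emph{block} of $\Z^N=\bigoplus\Z^{n_i}$ is the sum of the $\Z^{n_i}$ with a given value of $\rho_i$. As in \cite{AF26}, we synchronize the orbits: for a real number $\kappa>0$ and large $m$, set
\[
k_i(m)=\lfloor m\kappa/\log\rho_i\rfloor,\qquad a_m=(\alpha_{i,k_i(m)})_{1\leq i\leq r},\qquad b_m=B(a_m).
\]
Then \eqref{eq:rapid} holds with $\tau_m=e^{m\kappa}$. Given $\U$, let $\bb=B(\ba)$ be the class of $(b_m)$.

\begin{prop}\label{prop:orbit}
For large $\kappa$ there exist an ultrafilter $\U$, a saturated subgroup $\Gamma\subset\Z^N$, a character $\chi$ of $\Z^N$ of finite order, and integers $l_i\geq0$ and $u_i\geq1$ depending only on $\rho_i$, with the following properties.
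\begin{enumerate}[label=\rm(\roman*)]
\item Some real linear form $\ell$ vanishes on $\Gamma$ and is positive on the standard basis of $\Z^N$.
\item A series $\sum c_\mu w^\mu\in\C\{w\}$ vanishes at $\bb$ if and only if $\sum_{\mu\in\gamma+\Gamma}c_\mu\chi(\mu)=0$ for every $\gamma\in\Z^N$.
\item The group $\Gamma$ is stable under $S=\bigoplus T_i^{u_i}$, and is the direct sum of its intersections with the blocks.
\item We have $\prod_iB_i(\alpha_{i,l_i+ku_i})^{\mu_i}=\chi(\mu)$ for all $\mu=(\mu_i)\in\Gamma$ and $k\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $b_{m+1}=S_mb_m$, where $S_m=\bigoplus T_i^{k_i(m+1)-k_i(m)}$ takes finitely many values. Let $\mathfrak a\subset\C\{w\}$ be the ideal of series vanishing at $b_m$ for all large $m$. The ring $\C\{w\}/\mathfrak a$ embeds in the ring of complex sequences modulo those that are eventually zero. The prime ideals of the latter ring correspond to nonprincipal ultrafilters. Since minimal primes of a subring are contracted from the larger ring, each minimal prime $\pp$ over $\mathfrak a$ has the form $\{G:G(\bb)=0\}$ for some $\U$.

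Let $S'$ be the value of $S_m$ for $\U$-almost all $m$. The prime ideal $\{G:G\circ S'\in\pp\}$ contains $\mathfrak a$, hence it contains a minimal prime $\pp'$ over $\mathfrak a$. There are finitely many minimal primes, so the map $\pp\mapsto\pp'$ has a periodic point. We fix such a $\pp$ and its ultrafilter $\U$. Then $\pp$ is stable under composition with a nonempty product $S=\bigoplus T_i^{u_i}$ of matrices $S_m$. It contains no $w_j$, since the coordinates of $b_m$ are nonzero.

Let $\Gamma$ and $\chi$ be given by Lemma~\ref{lem:rigid}, and extend $\chi$ to a character of $\Z^N$ of finite order. As $\Gamma$ is finitely generated, $\U$-almost all $m$ satisfy $b_m^\mu=\chi(\mu)$ for every $\mu\in\Gamma$. Together with \eqref{eq:binom}, this gives (ii). Fixing one large such $m$, we get (i) with $\ell(\mu)=-\log|b_m^\mu|$, and (iv) with $l_i=k_i(m)$.

It remains to split $\Gamma$. Suppose that $\rho_i\neq\rho_j$, and that $\lambda^{u_i}=\lambda'^{u_j}$ for eigenvalues $\lambda$ of $T_i$ and $\lambda'$ of $T_j$. Their heights are positive by Kronecker's theorem, and $u_i/u_j=h(\lambda')/h(\lambda)$ belongs to a finite set independent of $\kappa$. But the rational number $u_i/u_j$ is within $O(1/\kappa)$ of the irrational number $\log\rho_j/\log\rho_i$. This is impossible for large $\kappa$. So the spectra of $S$ on the different blocks are disjoint, and the projections onto the blocks are polynomials in $S$ over $\mathbb Q$. Since $\Gamma$ is saturated, (iii) follows.
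\end{proof}

\begin{lem}\label{lem:pairs}
If $(\phi_i,\alpha_i)$ is admissible, then $\Gamma\cap\Z^{n_i}=0$. If $(\phi_i,\alpha_i)$ and $(\phi_j,\alpha_j)$ are admissible and independent, then $\Gamma\cap(\Z^{n_i}\oplus\Z^{n_j})=0$.
\end{lem}

\begin{proof}
A nonzero $\mu\in\Gamma\cap\Z^{n_i}$ gives a nonzero series $B^{\mu^+}-\chi(\mu)B^{\mu^-}$, with coefficients in a number field. By (iv), it vanishes on the Zariski dense sequence $(\alpha_{i,l_i+ku_i})_k$. This contradicts Corollary~\ref{cor:dense}. If $\rho_i\neq\rho_j$, the second assertion follows from the first and from (iii). If $\rho_i=\rho_j$, the same argument applies to the sequence $(\alpha_{i,l_i+ku_i},\alpha_{j,l_i+ku_i})_k$, which is Zariski dense by independence.
\end{proof}

\begin{rem}\label{rem:rec}
Take $r=1$ and suppose that every power of $T$ has an irreducible characteristic polynomial. Then (i) and (iii) force $\Gamma=0$, so (A2) follows from (A1) and (ii). For example, let $x_0,x_1$ be positive integers and $x_{k+2}=x_{k+1}x_k+1$. The points $(1/x_k,1/x_{k+1})$ form the orbit of an admissible pair, with $\phi(z_1,z_2)=(z_2,z_1z_2/(1+z_1z_2))$.
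\end{rem}

\subsection{Series supported in cones}

Let $\Lambda$ be a free abelian group of finite rank, and $\ell$ a linear form on $\Lambda_\R=\Lambda\otimes\R$. In this subsection, cones are rational polyhedral cones on which $\ell$ is positive away from $0$. For a cone $D$, let $R_D$ be the domain of formal series $\sum_{\lambda\in\Lambda}c_\lambda t^\lambda$ over $K$ that are supported in finitely many translates of $D$ by elements of $\Lambda$. Let $\LL_D$ be its fraction field. Thus $\LL_0$ is the field of rational functions $K(t^\lambda:\lambda\in\Lambda)$.

When the $V_i$ are lines, the next lemma is essentially \cite[Lem.~3.3]{AF}.

\begin{lem}\label{lem:cone}
Let $C$ be a cone, and let $V_1,\dots,V_r$ be rational subspaces of $\Lambda_\R$ such that $C\cap V_i\cap V_j=\{0\}$ for $i\neq j$. Then the fields $\LL_{C\cap V_i}$ are free over $\LL_0$.
\end{lem}

\begin{proof}
We first show that, for a cone $D\subset C$ and a rational subspace $V$,
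\begin{equation}\label{eq:coset}
\LL_{C\cap V}\text{ and }\LL_D\text{ are linearly disjoint over }\LL_{D\cap V}.
\end{equation}
Up to monomials, $R_{C\cap V}$ is spanned by series supported in $C\cap V$. So it is enough to consider a relation $\sum f_jg_j=0$, where the $f_j$ are supported in $C\cap V$ and linearly independent over $\LL_{D\cap V}$, and $g_j\in R_D$. The relation persists when the $g_j$ are restricted to a coset $\gamma+V$. These restrictions lie in $R_{D\cap V}$. Indeed, a translate of $D$ meets $\gamma+V$ in a rational polyhedron, which is empty or has recession cone $D\cap V$, and whose lattice points therefore lie in finitely many translates of $D\cap V$. So all the restrictions vanish, and \eqref{eq:coset} follows.

Call $C$ \emph{good} if it satisfies the conclusion of the lemma. The zero cone is good. Fix $i$, and set
\[
D=C^{(i)}:=\sum_{j\neq i}(C\cap V_j)\subset C .
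\]
We claim that $C$ is good if $D$ is good. For $j\neq i$ we have $D\cap V_j=C\cap V_j$, so the corresponding fields are free over $\LL_0$. Their compositum lies in $\LL_D$. A transcendence basis of this compositum over $\LL_0$ is algebraically independent over $\LL_{D\cap V_i}$, because $D$ is good. By \eqref{eq:coset}, it remains so over $\LL_{C\cap V_i}$. This proves the claim.

Apply the operations $C\mapsto C^{(i)}$ repeatedly, with $i$ running cyclically through $1,\dots,r$. We get a decreasing sequence of cones $D_p$, and it suffices to show that one of them is zero. If not, the compact convex sets $D_p\cap\{\ell=1\}$ have a nonempty intersection. Let $x$ be an extreme point of it, and fix $i$. For infinitely many $p$ we can write $x=\sum_{j\neq i}x_j$ with $x_j\in D_p\cap V_j$. The $x_j$ are bounded, since $\ell(x_j)\leq1$. Passing to a limit gives such a decomposition with $x_j\in V_j\cap\bigcap_pD_p$. By extremality, $x\in V_j$ for some $j\neq i$. Repeating the argument with $j$ in place of $i$ shows that $x$ lies in two of the subspaces, contrary to the hypothesis.
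\end{proof}

\subsection{End of the proof}

Let $(\phi_i,\alpha_i)$, $1\leq i\leq r$, be admissible pairs satisfying \eqref{eq:norm}, and keep the notation of Proposition~\ref{prop:orbit}. Set $\Lambda=\Z^N/\Gamma$. Let $V_i\subset\Lambda_\R$ be the image of $\R^{n_i}$, which has dimension $n_i$ by Lemma~\ref{lem:pairs}. For $k\geq0$, let $C_k$ be the image of the cone $\R_{\geq0}^NS^k$. The form $\ell$ is positive on $C_k\setminus\{0\}$.

\begin{prop}\label{prop:crit}
Suppose that, for some $k$, we have $C_k\cap V_i\cap V_j=\{0\}$ whenever $i\neq j$. Then the algebras $\M_{\phi_i,\alpha_i}$ are linearly disjoint over $\Q$.
\end{prop}

\begin{proof}
For each $i$, let $\Xi_i$ be a finite algebraically independent subset of $\M_{\phi_i,\alpha_i}$, and choose $F_i$ with $\Xi_i\subset\langle F_i\rangle$. We must show that the $\Xi_i$ are jointly algebraically independent. Let $K$ be a number field over which the $\phi_i,\alpha_i,B_i,F_i$, the character $\chi$, and the vectors of Lemma~\ref{lem:basic}(iii) for the elements of $\Xi_i$ are all defined. We use the notation of Section~\ref{sec:trans}.

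The map $B$ is a change of local coordinates over $K$, so $\OO=\{G(\bb):G\in K\{w\}\}$. By Proposition~\ref{prop:orbit}(ii), the formula
\[
\sum c_\mu\bb^\mu\longmapsto\sum c_\mu\chi(\mu)\,t^{\mu\bmod\Gamma}
\]
defines an embedding of $\OO$ into $R_{C_0}$. It identifies $K(\bb)$ with $\LL_0$. The coordinates of $\bb$ generate the maximal ideal of $\OO$, so the argument for the last inequality in \eqref{eq:dim} gives $\dim\OO\leq\trdeg_KK(\bb)$. By Proposition~\ref{prop:trans}(i),
\begin{equation}\label{eq:rank}
\trdeg_KK(\ba)\leq\rk\Lambda .
\end{equation}

Write $\ba=(\ba_i)_i$, and set $\ba_i'=\phi_i^{ku_i}(\ba_i)$ and $\bb_i'=B_i(\ba_i')$. Then $(\bb_i')_i=S^k\bb$. Consider the fields
\[
\E_i=K\bigl(\ba_i',\bb_i',F_i(\ba_i')\bigr)\subset{\rm Frac}\,\OO
\]
and their compositum $\E$. The generators of $\E_i$ are power series in $\bb_i'$, so their images are supported in $C_k\cap V_i$. Since $\Gamma\cap\Z^{n_i}=0$, no nonzero power series vanishes at $\bb_i'$. Hence the coordinates of $\ba_i'$ are algebraically independent. Write $\trdeg_K\E_i=n_i+s_i$.

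The monomials attached to a basis of a complement of $\Lambda\cap V_i$ in $\Lambda$ are algebraically independent over the series supported in $V_i$. Therefore $\trdeg_{\LL_0}\E_i\LL_0\geq s_i$. By Lemma~\ref{lem:cone}, $\trdeg_{\LL_0}\E\LL_0\geq\sum s_i$. As $\bb$ is algebraic over $K(S^k\bb)\subset\E$, we obtain
\[
\trdeg_K\E\geq\rk\Lambda+\sum_is_i .
\]
By \eqref{eq:rank} and Proposition~\ref{prop:trans}(ii), this gives $\trdeg_\K\K\E\geq\sum s_i$. On the other hand, $\trdeg_\K\K\E_i\leq s_i$, because the coordinates of $\ba_i'$ lie in $\K$. The fields $\K\E_i$ are therefore free over $\K$.

By Lemma~\ref{lem:basic}(iii), we have $\Xi_i\subset\K\E_i$. Moreover, $\Xi_i$ is algebraically independent over $\K$, since a nontrivial relation over $\K$ would give, for $\U$-almost all $m$, a nontrivial relation over $K$. So the $\Xi_i$ are jointly algebraically independent over $\K$, hence over $K$ and over $\Q$.
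\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $I$ is finite. Passing to iterates preserves independence and can only enlarge the algebras, so we may also assume \eqref{eq:norm}. Lemma~\ref{lem:pairs} gives $V_i\cap V_j=0$ for $i\neq j$. Proposition~\ref{prop:crit} then applies with $k=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

The algebra of a simple pair contains a transcendental number. This follows from Corollary~\ref{cor:sums} for monomial pairs, and from Lemma~\ref{lem:kubota} below for polynomial pairs. By Theorem~\ref{thm:main}, independent simple pairs thus have different algebras.

Conversely, let $(\phi,\alpha)$ and $(\psi,\beta)$ be dependent simple pairs, with matrices $T,T'$ of sizes $n,n'$. By Lemma~\ref{lem:basic}(ii), we may freely pass to iterates and to later points of the orbits. So assume that $\rho(\phi)=\rho(\psi)$ and that $(\alpha_k,\beta_k)_k$ is not Zariski dense.

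Apply Proposition~\ref{prop:orbit}. A nonzero polynomial vanishes at $\ba$, so $\Gamma\neq0$ by (ii). By Lemma~\ref{lem:pairs}, the space $\Gamma\otimes\mathbb Q$ projects injectively to $\mathbb Q^n$ and to $\mathbb Q^{n'}$. Its images are nonzero and stable under powers of $T$ and $T'$. By simplicity, both projections are bijective, and $n=n'$.

\subsection{The case $n\geq2$}

Both pairs are monomial. Replace them by $(T^{u_1},\alpha_{l_1})$ and $(T'^{u_1},\beta_{l_1})$. There are an integer $D\geq1$ and a nonsingular integer matrix $M$ such that the rows of $(M,-D{\rm I})$ lie in $\Gamma\cap\ker\chi$ and span $\Gamma\otimes\mathbb Q$. Properties (iii) and (iv) give
\[
MT=T'M,\qquad M\alpha_k=\beta_k^D\quad(k\geq0),
\]
where the power is taken coordinatewise.

All powers of $T$ are irreducible matrices, so $T$ is primitive. Thus $T^k/\rho^k$ tends to a positive matrix of rank one, whose columns are multiples of a positive vector $x$. Taking logarithms of absolute values in $M\alpha_k=\beta_k^D$ and using (A1), we see that the vector $Mx$ is positive. So $MT^j$ has positive entries for large $j$. Replacing $M$ by $MT^j$ and $\beta$ by $\beta_j$, we may assume that $M$ has positive entries.

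Let $F$ be a Mahler vector for $T'$. As in \cite[Lem.~3.1]{AF}, write $F(z)=\sum_\mu z^\mu F_\mu(z^D)$, with $\mu\in\{0,\dots,D-1\}^n$. These monomials form a basis of $\Q(z)$ over $\Q(z^D)$, and they remain linearly independent over ${\rm Frac}\,\Q[[z^D]]$. Comparing coefficients in \eqref{eq:sys} shows that $\widetilde F=(F_\mu)_\mu$ is a Mahler vector for $T'$. Then $G(z)=\widetilde F(Mz)$ is a Mahler vector for $T$, and $G(\alpha_k)=\widetilde F(\beta_k^D)$. Hence $\langle F\rangle\subset\langle G\rangle$, so that $\M_{\psi,\beta}\subset\M_{\phi,\alpha}$. Equality follows by symmetry.

\subsection{The case $n=1$}\label{sec:one}

Both pairs are polynomial, of the same degree. We begin with the usual parametrization of invariant curves (compare \cite{MS}). After passing to iterates and later points, the $(\alpha_k,\beta_k)$ lie on an irreducible curve in $\mathbb P^1\times\mathbb P^1$ that is stable under $\phi\times\psi$. Let $X$ be its normalization. We get nonconstant functions $\pi,\pi'$ on $X$ and a map $\omega:X\to X$, of degree $d=\deg\phi$, such that
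\begin{equation}\label{eq:semi}
\pi\circ\omega=\phi\circ\pi,\qquad\pi'\circ\omega=\psi\circ\pi'.
\end{equation}
Choose $\gamma\in X(\Q)$ above $(\alpha,\beta)$, and set $\gamma_k=\omega^k(\gamma)$.

Since $\phi^{-1}(0)=\{0\}$, the finite set $\Sigma=\pi^{-1}(0)$ satisfies $\omega^{-1}(\Sigma)=\Sigma$. So $\omega$ permutes $\Sigma$ and is totally ramified there. The Riemann--Hurwitz formula gives $X\simeq\mathbb P^1$ and $|\Sigma|\leq2$. After squaring the maps, the points of $\Sigma$ are attracting fixed points, and $\gamma_k$ converges to one of them. Take a coordinate $s$ on $X$ that vanishes at this point. Then $\pi(0)=\pi'(0)=0$. After moving along the orbit, $(\omega,\gamma)$ is a polynomial pair, and its algebra does not depend on the choice of $s$.

By symmetry, it suffices to prove that $\M_{\omega,\gamma}=\M_{\phi,\alpha}$. If $F$ is a Mahler vector for $\phi$, then $F\circ\pi$ is one for $\omega$. This gives $\M_{\phi,\alpha}\subset\M_{\omega,\gamma}$.

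For the converse, identify $z$ with $\pi(s)$, and let $\sigma$ denote composition with $\omega$, so that $\sigma z=\phi(z)$. Set $e=\ord_0\pi$ and $\E=\Q(s)\cap\Q((z))$. We need two facts about the field $\E$.

First, $1,s,\dots,s^{e-1}$ is a basis of $\Q(s)$ over $\E$. It is a basis of $\Q((s))$ over $\Q((z))$, so we only need $[\Q(s):\E]\leq e$. If $|\Sigma|=1$, this holds because $\deg\pi=e$. If $|\Sigma|=2$, choose $s$ so that $\omega(s)=s^d$, and let $B$ be the B\"ottcher map of $\phi$. The series $g=B\circ\pi$ satisfies $g(s^d)=g(s)^d$, which forces $g=cs^e$. Hence $s^e\in\E$, and the bound follows.

Second, $\E=\Q(z)\,\sigma(\E)$. Indeed, $\sigma(\E)\subset\E$ and $[\E:\sigma(\E)]=[\Q(s):\sigma(\Q(s))]=d$. The elements $1,z,\dots,z^{d-1}$ are linearly independent over $\Q((\phi(z)))$, which contains $\sigma(\E)$.

Now let $G$ be a Mahler vector for $\omega$. By Weierstrass division, $G=\sum_{j<e}s^jG_j(z)$, where the $G_j$ are convergent and have coefficients in a number field. Let $\mathcal V\subset\Q((z))$ be the $\E$-span of the coordinates of the $G_j$. It has finite dimension over $\Q(z)$. Expand the equation satisfied by $G$ in the basis $1,\dots,s^{e-1}$. The first fact shows that $\mathcal V$ lies in the $\E$-span of $\sigma(\mathcal V)$. By the second fact, this is also the $\Q(z)$-span of $\sigma(\mathcal V)$.

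A basis $F$ of $\mathcal V$ over $\Q(z)$, made of power series, is therefore a Mahler vector for $\phi$. The coordinates of $G$ are linear combinations over $\Q(s)$ of those of $F\circ\pi$. Evaluating at $\gamma_k$ for large $k$ gives $\langle G\rangle\subset\langle F\rangle$. This proves Theorem~\ref{thm:simple}.\qed

\section{Proof of Theorem~\ref{thm:prim}}

\subsection{Proof of part {\rm(a)}}

Linearly disjoint algebras intersect in $\Q$. If two pairs share a monomial, then $\sum_k\alpha_{ak}^\mu$ is a transcendental element of both algebras, by Corollary~\ref{cor:sums} and Lemma~\ref{lem:basic}(ii).

Assume now that no two pairs share a monomial. We may suppose that the family is finite and satisfies \eqref{eq:norm}. Let us check the hypothesis of Proposition~\ref{prop:crit}. Let $x_i\in V_i$ be the image of a positive left eigenvector of $T_i$ for $\rho_i$, and set $C_\infty=\sum_i\R_{\geq0}x_i$. By the Perron--Frobenius theorem, the generators of $C_k$, normalized by $\ell=1$, converge to the normalized $x_i$. By compactness, it is enough to show that $C_\infty\cap V_i\cap V_j=\{0\}$ for $i\neq j$.

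Suppose that $x$ is a nonzero element of this intersection. By Proposition~\ref{prop:orbit}(iii), $\Lambda_\R$ is the direct sum of the images of the blocks. So $\rho_i=\rho_j$, and $x$ is a combination of those $x_p$ for which $\rho_p=\rho_i$. Thus $xS=\rho_i^{u_i}x$. This eigenvalue is simple on $V_i$ and on $V_j$, so $x$ is a multiple of both $x_i$ and $x_j$. The multiples are positive, since $\ell(x)>0$.

It follows that the rational subspace $(\Gamma\otimes\R)\cap(\R^{n_i}\oplus\R^{n_j})$ contains a vector $(\mu,-\nu)$ with $\mu$ and $\nu$ positive. It then contains such a vector in $\Gamma\cap\ker\chi$. By Proposition~\ref{prop:orbit}(iv), the two pairs share a monomial, a contradiction.\qed

\subsection{Proof of part {\rm(b)}}

A shared monomial would give $(\frac12)^a(\frac34)^b=(\frac13)^c(\frac29)^d$ with $a,b,c,d\geq0$ and $(a,b)\neq(0,0)$. The exponent of $2$ shows that this is impossible.

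Let $J$ be the nilpotent $3\times3$ matrix with ones on the superdiagonal. For $z=(z_1,z_2)$, set
\[
U(z)=z_1^2{\rm I}+z_1J+J^2,\qquad W(z)=z_1^2{\rm I}-z_2J,
\]
and consider the $6\times6$ matrices $D=U\oplus W$ and $D'=W\oplus U$. Both have determinant $z_1^{12}$. Since $J^3=0$, we have
\begin{equation}\label{eq:dual}
D'(y,y^2/x)\,D(x,x^2/y)=x^2y^2\,{\rm I}.
\end{equation}
Let $e_1,\dots,e_6$ be the standard column vectors, and let $\Pi$ be the matrix of a $6$-cycle with $\Pi e_1=e_3$ and $\Pi e_6=e_4$. Set $A=\Pi D$ and $A'=D'\Pi^{-1}$. As $D(0)=e_1{}^te_3$ and $D'(0)=e_4{}^te_6$, we have $A(0)e_3=e_3$ and ${}^te_4A'(0)={}^te_4$. Hence the limits
\[
F(z)=\lim_kA(z)A(Tz)\cdots A(T^kz)\,e_3,\qquad
G(z)=\lim_k{}^te_4\,A'(T^kz)\cdots A'(Tz)A'(z)
\]
exist in the unit polydisc and have integer coefficients. They satisfy $F(z)=A(z)F(Tz)$ and $G(z)=G(Tz)A'(z)$, with $F(0)=e_3$ and $G(0)={}^te_4$.

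We have $\alpha_k=(x,x^2/y)$ and $\beta_k=(y,y^2/x)$ for $x=2^{-16^k}$ and $y=3^{-16^k}$. By \eqref{eq:dual}, the bounded sequence $g_k=G(\beta_k)F(\alpha_k)$ satisfies $g_k=6^{-2\cdot16^k}g_{k+1}$. Therefore
\[
\sum_{j=1}^6G_j(\beta)F_j(\alpha)=0 .
\]
The matrices $A'(\beta_k)$ are invertible and $G(0)\neq0$, so $G(\beta)\neq0$. It remains to show that the numbers $F_j(\alpha)$ are linearly independent over $\Q$.

We use a consequence of the lifting theorem, due to Brechler \cite[Cor.~1.3]{Br} and refining \cite{AF26}. Let $T=q{\rm I}$, let $\alpha$ be an algebraic point of the open unit polydisc with multiplicatively independent coordinates, and suppose that the matrix of \eqref{eq:sys} is defined and invertible at every $T^k\alpha$. If the coordinates of $F$ are linearly independent over $\Q(z)$, then those of $F(\alpha)$ are linearly independent over $\Q$.

Let $\mathcal R$ be the space of row vectors over $\Q(z)$ that annihilate $F$, and suppose that $\mathcal R\neq0$. Let $\sigma\mathcal R$ be the span of its image under $z\mapsto Tz$. Then $(\sigma\mathcal R)A^{-1}\subset\mathcal R$, so $\sigma\mathcal R=\mathcal RA$ by comparing dimensions. Let $\delta$ be the maximal degree of coprime polynomial Pl\"ucker coordinates of $\mathcal R$. The entries of $A$ have degree at most $2$ and $\dim\mathcal R\leq5$, so $16\delta\leq\delta+10$. Thus $\delta=0$.

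The space $\mathcal R$ is therefore defined over $\Q$, and is stable under the coefficients of the matrix polynomial $A$. These include $\Pi$ and $\Pi e_1{}^te_3$. Since $\Pi$ is a $6$-cycle, $\mathcal R$ contains a vector with nonzero first coordinate, and hence it contains ${}^te_3$. This contradicts $F_3(0)=1$. So $\mathcal R=0$, which ends the proof.\qed

\section{Algebraic relations among reciprocal sums}

We prove Theorem~\ref{thm:sums} by treating one orbit first, and then applying Theorem~\ref{thm:main}. The case of one orbit is close to the results of Becker \cite{Be}, and the functional argument goes back to Kubota \cite{Ku}.

\begin{lem}\label{lem:kubota}
Let $(p,a)$ define a polynomial pair $(\phi,\alpha)$. The numbers $\mathfrak s(p,a,\lambda)$, with $(p,\lambda)$ not exceptional, belong to $\M_{\phi,\alpha}$ and are algebraically independent.
\end{lem}

At most one $\lambda$ is exceptional for a given $p$, since $b=p(0)$. So the lemma shows in particular that $\M_{\phi,\alpha}\neq\Q$.

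\begin{proof}
Let $\lambda_1,\dots,\lambda_s$ be distinct and not exceptional for $p$. Let $\sigma$ denote composition with $p$. The series $f_j=\sum_k\lambda_j^k/p^k(x)\in\Q[[1/x]]$ satisfy $f_j=1/x+\lambda_j\sigma f_j$. By Corollary~\ref{cor:sums}, it suffices to show that they are algebraically independent over $\Q(x)$.

Suppose not. Let $P=\sum c_\nu Y^\nu\in\Q(x)[Y_1,\dots,Y_s]$ be a monic relation whose leading monomial $Y^\mu$ is minimal for the graded lexicographic order. By minimality,
\[
P(Y)=\lambda^\mu\,(\sigma P)\Bigl(\frac{Y_1-1/x}{\lambda_1},\dots,\frac{Y_s-1/x}{\lambda_s}\Bigr),
\]
where $\lambda^\mu=\prod\lambda_j^{\mu_j}$. Comparing orders shows that a nonzero $g\in\Q((1/x))$ with $g=c\,\sigma g$, $c\in\Q$, is constant, and then $c=1$. For $|\nu|=|\mu|$, the coefficient $c_\nu$ is therefore constant, and it vanishes unless $\lambda^\nu=\lambda^\mu$.

Choose $j$ with $\mu_j>0$, and let $\nu$ be obtained from $\mu$ by lowering $\mu_j$ by one. As the $\lambda_i$ are distinct, comparing the coefficients of $Y^\nu$ gives $c_\nu=\lambda_j\sigma c_\nu-\mu_j/x$. So the rational function $g=-c_\nu/\mu_j$ satisfies $g=1/x+\lambda_j\sigma g$. It is not constant, and $\deg p\cdot\deg g\leq\deg g+1$. Hence $\deg g=1$.

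The difference $g-f_j$ is constant, and $f_j=1/x+O(1/x^2)$. Thus $f_j=1/(x-b)$ for some $b$. The functional equation becomes $\lambda_j/(p(x)-b)=b/(x(x-b))$. This says that $(p,\lambda_j)$ is exceptional, a contradiction.
\end{proof}

\begin{lem}\label{lem:pcf}
If a polynomial pair $(\phi,\alpha)$ is dependent on a pair $(z^q,\beta)$, then the corresponding polynomial is postcritically finite.
\end{lem}

\begin{proof}
After passing to iterates, Section~\ref{sec:one} provides $\omega$, $\pi$ and $\pi'$ satisfying \eqref{eq:semi} with $\psi(z)=z^d$. The zeros and poles of $\pi'$ form a totally invariant set for $\omega$. It has at least two points, and one of them is fixed. So $\omega(s)=s^d$ in a suitable coordinate. Since $\phi^k\circ\pi=\pi\circ\omega^k$, every critical value of $\phi^k$ is a critical value of $\pi$, or is $\pi(0)$ or $\pi(\infty)$. This finite set does not depend on $k$, so the critical orbits are finite.
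\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
The first assertion follows from Lemma~\ref{lem:kubota} and Theorem~\ref{thm:main}. For the second, add to the family one pair $(z^q,\alpha)$ from each class for $\sim$. The algebras of these pairs generate $\M$, by Theorem~\ref{thm:simple}. The enlarged family is still pairwise independent, by Lemma~\ref{lem:pcf}, and we apply Theorem~\ref{thm:main} to it.
\end{proof}

\end{document}
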